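# Exact turbulence scaling law for the three sound branches of a two-dimensional supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave kinetic equation of a two-dimensional hexagonal supersolid with normal dispersion, keeping all three gapless branches and all cubic couplings of its hydrodynamics. For small superfluid fraction and generic couplings, we prove that it has an exact, local $k^{-3/2}$ solution with a forward energy flux. The branch amplitudes approach the universal ratio $1:1:2^{-5/2}$, and the Kolmogorov constant is obtained explicitly. For isotropic couplings, a $k^{-3/2}$ solution exists at any superfluid fraction. The law reappears around the Bragg peaks. It replaces the $k^{-13/3}$ waveaction cascade previously attributed to the gapless modes.

---

Turbulence in a quantum gas is carried by vortices and by waves [1]. Weak waves obey a kinetic equation, whose constant-flux solutions are the Kolmogorov-Zakharov (KZ) spectra of wave turbulence (WT) [2,3]. Dimension counting suggests their exponents. To establish a spectrum, one must also show that it solves the equation, that the collision integral converges on it (locality), and that its flux has the right sign.

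These tests matter in two dimensions (2D). For sound, dimension counting gives the Zakharov-Sagdeev law $k^{-3/2}$ [4]. In a 2D superfluid (SF), however, the resonances are nearly collinear, and Griffin *et al.* showed that the true spectrum is $k^{-1}$ [5]. Recent work covers the time evolution of this cascade [6] and the short-wave energy cascade [7]. All these results concern a single branch of excitations.

A 2D supersolid (SS) has three gapless branches. Hsueh *et al.* [8] fitted a gapless dispersion near a reciprocal lattice vector by $k^{-1}$ plus a constant. From four-wave dimension counting they predicted an inverse waveaction cascade $k^{-13/3}$. Bougas *et al.* [9] later simulated a dipolar gas driven across the transition, and found power laws far above the roton momentum as the crystal melts. To our knowledge, no KZ solution has been derived for the SS itself.

The closest precedent is the WT of coupled first and second sound in bulk helium II [10], which has two isotropic branches in three dimensions. We borrow from it the picture of decay and Cherenkov processes and the use of the speed ratio as a small parameter. In a SS the couplings are anisotropic, and the Zakharov transformation [2] leaves nonlinear singular integral equations for three unknown angular profiles. This Letter solves those equations and determines the flux.

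We start from zero-temperature SS hydrodynamics [11], written in coordinates attached to the lattice:

$$
\mathcal L=-\rho\,\partial_t\Phi+\tfrac12\rho|\partial_t\mathbf u|^2-W-\tfrac12 f_s\,\mathbf w\cdot S\mathbf w,\qquad \mathbf w=\nabla\Phi-F^{T}\partial_t\mathbf u. \tag{1}
$$

Here $\rho$ is the mass per unit lattice area, $\Phi$ is the superfluid velocity potential, $\mathbf u$ is the displacement, $F=1+\nabla\mathbf u$, and $f_s=\eta^2<1$ is the superfluid fraction. The energy $W$ and the tensor $S$ are arbitrary smooth functions of $\rho$ and $F^TF$ with the symmetry of the triangular lattice. In equilibrium $\rho=\bar\rho$ and $S=\bar\rho\,\mathbb 1$.

The linear theory is isotropic. For a longitudinal wave along $x$, the quadratic part of $W$ is $\frac12\alpha\,\delta\rho^2+\beta\,\delta\rho\,\partial_xu+\frac12\Lambda(\partial_xu)^2$. We assume a stable crystal, with $\alpha\Lambda>\beta^2$ and shear modulus $0<\Lambda_t<\Lambda$. A longitudinal wave of speed $c$ satisfies

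$$
c\,\partial_x\Phi=\alpha\,\delta\rho+\beta\,\partial_xu,\quad
c\,\delta\rho=\bar\rho f_s(\partial_x\Phi+c\,\partial_xu),\quad
(\bar\rho c^2-\Lambda)\partial_xu=(c^2+\beta)\delta\rho. \tag{2}
$$

There are thus three branches $\omega=c_ak$: first sound ($a=+$), shear sound ($a=t$) and second sound ($a=-$). For small $\eta$,

$$
c_+^2\simeq\Lambda/\bar\rho,\qquad c_t^2\simeq\Lambda_t/\bar\rho,\qquad c_-^2\simeq\eta^2\bar\rho\,(\alpha-\beta^2/\Lambda).
$$

We call $+$ and $t$ fast, and $-$ slow.

Let $\mathbf v=\eta\nabla\Phi$, and let $\mathbf\Pi$ be the momentum conjugate to $\mathbf u$. The Hamiltonian density is a function of $U=(\delta\rho,\mathbf v,\nabla\mathbf u,\mathbf\Pi)$:

$$
\mathcal H=\tfrac12\mathbf Y\cdot(\rho-\eta^2FSF^T)^{-1}\mathbf Y+W+\tfrac12\mathbf v\cdot S\mathbf v,\qquad \mathbf Y=\mathbf\Pi-\eta FS\mathbf v. \tag{3}
$$

Let $e_a(\theta)$ be the real polarization of $U$ in a wave traveling in direction $\theta$, normalized by $\mathcal H''(e_a,e_a)=1$. Expand

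$$
U=\frac1{2\pi}\sum_a\int\sqrt{\omega}\,e_a\,(b_{a\mathbf k}e^{i\mathbf k\cdot\mathbf x}+\text{c.c.})\,d\mathbf k .
$$

The resonant cubic Hamiltonian is $\frac12\sum\int V\,b_0^*b_1b_2\,\delta(\mathbf k_0-\mathbf k_1-\mathbf k_2)+\text{c.c.}$, with

$$
V=\frac{\sqrt{\omega_0\omega_1\omega_2}}{2\pi}\,\Gamma,\qquad \Gamma=\mathcal H'''(e_0,e_1,e_2). \tag{4}
$$

A subscript $j=0,1,2$ means evaluation on wave $j$, which has branch $a_j$ and direction $\theta_j$. The vertex $\Gamma$ is a trigonometric polynomial in the three directions. It is invariant under a common rotation by $\pi/3$. Full isotropy is broken by one cubic invariant, the cube of the traceless strain.

Equations (2) and (3) give $\Gamma=\Gamma^0+O(\eta)$ at fixed $W$ and $S$. In the limit, fast waves have $\delta\rho=0$ and $\mathbf v=0$, while slow waves have $\mathbf\Pi=0$ with nonzero $\delta\rho$ and $\mathbf v$. For two oppositely directed slow waves, symmetry leaves

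$$
\begin{aligned}
\Gamma^0_{+--}&=\gamma_0+\gamma_2\cos2(\theta_0-\theta_1)+\gamma_6\cos(2\theta_0+4\theta_1),\\
\Gamma^0_{t--}&=\gamma_2'\sin2(\theta_0-\theta_1)+\gamma_6'\sin(2\theta_0+4\theta_1).
\end{aligned} \tag{5}
$$

Let $n_a$ be the waveaction and $T_a=\omega n_a$ the energy per mode. Integrated against a test function $\chi_a(\omega,\theta)$, the standard three-wave kinetic equation [2] reads

$$
\begin{aligned}
\frac{d}{dt}\sum_a\int\chi_aT_a\frac{d\mathbf k}{4\pi^2}
=\frac1{4\pi}\sum_{a_0a_1a_2}\int&|V|^2(n_1n_2-n_0n_1-n_0n_2)\,(\omega_0\chi_0-\omega_1\chi_1-\omega_2\chi_2)\\
&\times\delta(\omega_0-\omega_1-\omega_2)\,d\mathbf k_0\,d\mathbf k_1,
\end{aligned} \tag{6}
$$

where $\mathbf k_2=\mathbf k_0-\mathbf k_1$.

We make two physical assumptions. First, the waves are weak enough for Eq. (6) to apply. Second, each branch bends downward at finite $k$ (normal dispersion). Three waves of one branch then cannot resonate, so the terms $a_0=a_1=a_2$ are absent. Our two results are theorems about Eq. (6). A spectrum is called a local stationary solution if the right side converges absolutely and vanishes for every smooth $\chi$ of compact support in $\ln\omega$.

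**Result I.** *Fix $W$ and $S$ such that $\gamma_0\ne0$, $(\gamma_2',\gamma_6')\ne(0,0)$, and the vertices in Eq. (8) are not all identically zero. For every sufficiently small $\eta$ and every $A>0$, Eq. (6) has a local stationary solution*

$$
T_a=\frac{A\,\omega^{-5/2}}{z_a\,[1+h_a(\theta)]},\qquad z_+=z_t=1,\quad z_-=2^{5/2}. \tag{7}
$$

*The $h_a$ are continuous, have period $\pi/3$, and satisfy $\max|h_a|=O(\eta^{1/4})$. The energy flux per unit area toward high frequency is positive and equals*

$$
P=\frac{7A^2}{64\sqrt2\,\pi^3}\sum_{a,b\in\{+,t\}}\frac1{c_a^2c_b^2}\iint d\theta_0\,d\theta_1\,\big(\Gamma^0_{ab-}\big)^2\,\frac{1-\ln(2c_-\kappa)}{\sqrt{c_-\kappa}}\;\big[1+O(\eta^{1/8})\big]. \tag{8}
$$

*Here $\boldsymbol\kappa=\hat{\mathbf k}_0/c_a-\hat{\mathbf k}_1/c_b$, and the slow wave points along $\boldsymbol\kappa$.*

The three conditions hold generically. Indeed, $\gamma_0$, $\gamma_2'$ and $\Gamma^0_{tt-}$ depend linearly on three independent constants: the compression derivative of $S$, its shear derivative, and the density derivative of the shear modulus. The anisotropic coupling need not be small.

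The energy spectra $\mathcal E_a(k)=(k/4\pi^2)\int T_a\,d\theta$ are therefore

$$
\mathcal E_a(k)=\frac{A}{2\pi z_ac_a^{5/2}}\;k^{-3/2}\,\big[1+O(\eta^{1/4})\big],\qquad A\propto\sqrt P. \tag{9}
$$

The exponent is exact, since the correction does not depend on $k$.

**Result II.** *Let the anisotropic cubic constant vanish, and let $f_s$ take any value for which the three speeds are distinct. Denote the slowest branch by $\ell$. Suppose that for both other branches $a$, neither the vertex of $a\to\ell+\ell$ nor that of $a\to a+\ell$ vanishes identically on resonance. Then Eq. (6) has a local stationary solution $T_a=B_a\omega^{-5/2}$ with three positive constants $B_a$.*

To prove these results, we first reduce Eq. (6) for a general power law $T_a=B_a(\theta)\,\omega^{-s}$. We take $B_a$ in $H^1$, the space of functions with a square-integrable derivative. Put $p=\omega_1/\omega_0$ and $q=\omega_2/\omega_0=1-p$. A resonant triad is specified by $\omega=\omega_0$, its orientation $\theta=\theta_0$, and its shape, which includes the branch labels. The right side of Eq. (6) becomes

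$$
\int\frac{d\omega}{\omega}\,\omega^{5-2s}\int d\nu\,d\theta\;J\,D\chi,\qquad D\chi=\chi_0-p\chi_1-q\chi_2, \tag{10}
$$

where

$$
J=\Gamma^2\big(B_1B_2-p^{s+1}B_0B_2-q^{s+1}B_0B_1\big),\qquad
d\nu=\frac{\delta(1-c_1k_1-c_2k_2)\,d\mathbf k_1}{16\pi^3c_0^2\,(pq)^s}.
$$

The shape measure $d\nu$ is evaluated at $\mathbf k_0=\hat{\mathbf x}/c_0$ and includes the sum over branches.

The function $c_1k_1+c_2k_2$ is convex in $\mathbf k_1$, with minimum $\min(c_1,c_2)/c_0$. Nontrivial resonances therefore need a daughter slower than the parent. They lie on a closed convex curve, on which the gradient of this function is bounded away from zero. The curve reaches $q=0$ only for a Cherenkov process, $a_0=a_1$. The end $p=0$ is equivalent by exchange of the daughters.

Near $q=0$ we have $d\nu\asymp q^{-s}dq$ and $\theta_1-\theta_0=O(q)$, so $\int|J|\,d\theta=O(q)$. In the frequency integral, $|\chi_0-p\chi_1|$ contributes $O(q)$ and $q|\chi_2|$ contributes $O(q^{2s-4})$. This part of (10) is thus bounded by a multiple of $\int_0(q^{2-s}+q^{s-3})\,dq$. Hence the spectrum is local for

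$$
2<s<3. \tag{11}
$$

Taking $\chi$ to be a smooth step from 0 to 1 at frequency $\Omega$ gives the flux through $\Omega$. It scales as $\Omega^{5-2s}$, so a constant nonzero flux requires $s=5/2$, the center of the window (11).

From now on $s=5/2$. The frequency integral is then invariant under rescaling, and it turns $D\chi$ into $D\varphi$ with $\varphi_a(\theta)=\int\chi_a\,d\omega/\omega$. For the step it gives $\sigma=-p\ln p-q\ln q$. Stationarity and the flux are therefore expressed by

$$
\int d\nu\,d\theta\,J\,D\varphi=0\ \ \text{for all }\varphi,\qquad P=\int d\nu\,d\theta\,J\,\sigma. \tag{12}
$$

For Result I, insert Eq. (7) and define

$$
d\mu=\frac{d\nu}{z_1z_2},\quad m=\prod_{j=0}^2\frac1{1+h_j},\quad r_1=p\,(1-z_1p^{5/2}),\quad r_2=q\,(1-z_2q^{5/2}).
$$

Then $J\,d\nu=A^2\Gamma^2[Dh+g(h)]\,d\mu$, where

$$
g(h)=(m-1)Dh+m\,[r_1(1+h_1)+r_2(1+h_2)].
$$

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(d\mu\,d\theta)$. Write $\|\cdot\|$ for the $L^2$ norm in angle, and a prime for $\partial_\theta$ at fixed shape. We must solve

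$$
\big\langle\Gamma^2[Dh+g(h)],\,D\varphi\big\rangle=0\quad\text{for all }\varphi. \tag{13}
$$

We take $h$ of period $\pi/3$ with $\int h_-\,d\theta=0$. It suffices to use $\varphi$ of the same kind, by lattice symmetry and because $D$ annihilates a common constant. Below, constants $C$ do not depend on $\eta$.

The parent wave is always fast. With $\psi=\theta_1-\theta_0\in(-\pi,\pi]$, the triads fall into three classes.

(i) *Two slow daughters.* Here $k_{1,2}=1/(2c_-)+O(1)$. Hence $p,q=\frac12+O(\eta)$, $r_{1,2}=O(\eta)$ and $d\mu\asymp\eta^{-2}d\psi$. Also $\theta_2=\theta_1+\pi+\Delta$, where $\Delta=2(c_-/c_0)\sin\psi+O(\eta^2)$. The same error bound holds for $d\Delta/d\psi$.

(ii) *One slow daughter.* We label it 2 and double the measure. Then $\mathbf k_2=\boldsymbol\kappa+q\hat{\mathbf k}_1/c_1$ with $q=c_-k_2$. Up to relative errors $O(\eta)$, uniformly in $\psi$,

$$
\mathbf k_2=\boldsymbol\kappa,\qquad q=c_-\kappa,\qquad d\mu=\frac{q^{-5/2}\,d\psi}{32\sqrt2\,\pi^3c_0^2c_1^2},\qquad r_1=\tfrac52q,\quad r_2=q. \tag{14}
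$$

We have $\kappa\asymp|\psi|$ if $a_0=a_1$, and $\kappa\asymp1$ otherwise.

(iii) *No slow daughter.* These are $+\to t+t$ and $+\to(+)+t$. The estimates leading to (11) hold uniformly in $\eta$, and $r_{1,2}=O(q)$ at the Cherenkov end.

In Cherenkov triads we write $Dh=h_0-h_1+q(h_1-h_2)$ and use $\|h_0-h_1\|\le\min(2\|h\|,|\psi|\,\|h'\|)$. Splitting the $\psi$ integral at $\|h\|/\|h'\|$ and adding the three classes gives

$$
\|r_{1,2}\|_\mu\le C\eta^{-1/4},\qquad
\|Dh\|_\mu\le C\eta^{-5/4}\big(\|h\|+\|h\|^{1/4}\|h'\|^{3/4}\big). \tag{15}
$$

The central estimate says that the decays (i) strongly penalize any departure from $h=0$. For all $h\in L^2$ with the stated period and mean,

$$
\|h\|\le C\eta\,\|\Gamma Dh\|_\mu. \tag{16}
$$

To prove it, keep only class (i). By periodicity, $h_-(\theta_2)=h_-(\theta_1+\Delta)$. Replacing $\Gamma$ by $\Gamma^0$ and $p,q$ by $\frac12$ changes this part of $\eta^2\|\Gamma Dh\|_\mu^2$ by $O(\eta)\|h\|^2$. If (16) failed, there would be a sequence with $\eta\to0$ and $\|h\|=1$ along which

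$$
\sum_{a=+,t}\iint w_a\Big[h_a(\theta_0)-\tfrac12h_-(\theta_1)-\tfrac12h_-(\theta_1+\Delta)\Big]^2d\theta_0\,d\theta_1\to0, \tag{17}
$$

where $w_a=(\Gamma^0_{a--})^2$.

Pass to a weakly convergent subsequence. Since $w_a>0$ almost everywhere, lower semicontinuity forces the limit to satisfy $h_a(\theta_0)=h_-(\theta_1)$. The limit is thus a common constant, and the mean condition makes it zero.

Now expand the square in (17). In the cross term containing $\Delta$, use $\theta_1+\Delta$ as the integration variable. The cross terms between $h_a$ and $h_-$ then have kernels converging uniformly to $w_a$, which defines a compact operator. They therefore tend to zero, and so do the remaining nonnegative terms. By Eq. (5) and our hypotheses, $\int w_a\,d\theta_1$ is bounded below. Hence $\|h_+\|\to0$, $\|h_t\|\to0$, and

$$
\iint w_+\,[h_-(\theta_1)+h_-(\theta_1+\Delta)]^2\,d\theta_0\,d\theta_1\to0.
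$$

Since $\gamma_0\neq0$, each direction lies in an arc of $\theta_1$ with the following property: on some closed interval $\Psi$ of $\psi$, $w_+$ is bounded below and $\cos\psi\ne0$. Let $\zeta$ be a smooth cutoff supported in the arc. It commutes with the shift by $\Delta$ up to $O(\eta)$. The Fourier coefficients $y_j$ of $\zeta h_-$ therefore satisfy

$$
\sum_j|y_j|^2\int_\Psi(1+\cos j\Delta)\,d\psi\to0.
$$

On $\Psi$, the variable $\xi=\Delta/\eta$ covers a fixed interval $I$, with $|d\psi/d\xi|$ bounded below. The integral $\int_I(1+\cos x\xi)\,d\xi$ is positive and continuous in $x$, and tends to $|I|$ at infinity. It is thus bounded below, so $\|\zeta h_-\|\to0$. Finitely many arcs cover the circle, which contradicts $\|h\|=1$. This proves (16).

We next solve Eq. (13) for a prescribed $g$. Set $\lambda=\epsilon\eta$, with $\epsilon\le1$ to be chosen, and define

$$
N(h)=\|\Gamma Dh\|_\mu+\lambda\|\Gamma Dh'\|_\mu,\qquad
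\|g\|_*=\|\Gamma g\|_\mu+\lambda\|\Gamma g'\|_\mu+\lambda\|g\|_\mu .
$$

Applying (16) to $h$ and $h'$, and then using (15), gives

$$
\|h\|\le C\eta N(h),\qquad \|h'\|\le C\epsilon^{-1}N(h),\qquad \lambda\|Dh\|_\mu\le C\epsilon^{1/4}N(h), \tag{18}
$$

with $C$ independent of $\epsilon$. By (18) and Fatou's lemma, the admissible $h\in H^1$ with $N(h)<\infty$ form a Banach space.

Restrict $h$ and $\varphi$ to trigonometric polynomials of bounded degree. By (16), the linear problem then has a unique solution. Choosing $\varphi=h$ gives $\|\Gamma Dh\|_\mu\le\|\Gamma g\|_\mu$. Choosing $\varphi=-h''$ and integrating by parts gives

$$
\big\langle\Gamma(Dh'+g')+2\Gamma'(Dh+g),\;\Gamma Dh'\big\rangle=0.
$$

Since $\Gamma'$ is bounded, $N(h)\le C\|g\|_*+C\epsilon^{1/4}N(h)$. We fix $\epsilon$ small enough to absorb the last term.

As the degree grows, a weak $H^1$ limit solves the full linear problem, because $D$ is continuous on $H^1$ by (15). It is unique by (16). We have thus constructed a linear solution operator $\mathcal T$ with

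$$
N(\mathcal Tg)\le C\|g\|_*. \tag{19}
$$

To handle the nonlinearity, let $M(y)=\max|y|+\lambda^{1/2}\|y'\|$, maximized over shapes. This norm is submultiplicative. The Sobolev inequality on the circle gives

$$
\max|y|\le C\lambda^{-1/2}(\|y\|+\lambda\|y'\|).
$$

Apply it to $h$, and to $\Gamma g$ at each fixed shape. Together with (18), this yields

$$
M(h)\le C\eta^{1/2}N(h),\qquad \|yg\|_*\le CM(y)\|g\|_*,\qquad \|Dh\|_*\le CN(h). \tag{20}
$$

The $r_j$ do not depend on $\theta$, so $\|r_j\|_*\le C\eta^{-1/4}$. Since $g(0)=r_1+r_2$, we have $N(\mathcal Tg(0))\le C_0\eta^{-1/4}$ for some $C_0$. On the ball $N(h)\le2C_0\eta^{-1/4}$, Eq. (20) gives $M(h)\le C\eta^{1/4}$. It also gives

$$
\|g(h)-g(\tilde h)\|_*\le C\eta^{-1/4}M(h-\tilde h)+C\eta^{1/4}N(h-\tilde h)\le C\eta^{1/4}N(h-\tilde h).
$$

For small $\eta$, the map $h\mapsto\mathcal Tg(h)$ is therefore a contraction of this ball into itself. Its fixed point solves Eq. (13) exactly and obeys

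$$
\max|h|\le C\eta^{1/4},\quad \|h\|\le C\eta^{3/4},\quad \|h'\|\le C\eta^{-1/4},\quad \|g(h)-g(0)\|_*\le C. \tag{21}
$$

This establishes Eq. (7). Locality follows from (11).

It remains to evaluate the flux. By Eq. (12), we may replace $\sigma$ by $\tilde\sigma=\sigma+D\varphi$, where $\varphi=\ln2$ on the slow branch and zero on the others. Then

$$
P/A^2=\langle\Gamma^2g(0),\tilde\sigma\rangle+\langle\Gamma^2[g(h)-g(0)],\tilde\sigma\rangle+\langle\Gamma^2Dh,\tilde\sigma\rangle. \tag{22}
$$

In class (i), $\tilde\sigma=O(\eta^2)$. In class (ii), $\tilde\sigma=q(1-\ln2q)+O(q^2)$. With $L=\ln(1/\eta)$, the norm $\|\tilde\sigma\|_\mu$ is $O(\eta^{-1/4}L)$ on class (ii) and $O(1)$ on the other two.

By Eq. (14), the class (ii) part of the first term gives the leading expression in Eq. (8). It is positive and of order $\eta^{-1/2}L$. The other classes add $O(1)$. The second term is $O(\eta^{-1/4}L)$ by (21). Classes (i) and (iii) contribute $O(\eta^{-1/4})$ to the third term.

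In the class (ii) part of the third term, $q(h_1-h_2)$ contributes $O(\eta^{1/4}L)$. For $h_0-h_1$, Eq. (21) gives

$$
\|h_0-h_1\|\le C|\psi|^{5/8}\|h\|^{3/8}\|h'\|^{5/8}\le C\eta^{1/8}|\psi|^{5/8}\qquad(a_0=a_1),
$$

and $\|h_0-h_1\|\le C\eta^{3/4}$ otherwise. Hence, over class (ii),

$$
\int\tilde\sigma\,|h_0-h_1|\,d\mu\,d\theta\le C\eta^{-11/8}L. \tag{23}
$$

Now exchange the two fast waves. This reverses $\boldsymbol\kappa$, which changes the limiting slow polarization only through the sign of $\mathbf v$. At $\eta=0$ the Hamiltonian (3) is even in $\mathbf v$ and fast waves carry no $\mathbf v$, so $\Gamma^0_{ab-}$ is unchanged. By Eq. (14), the leading part of the weight $\Gamma^2\tilde\sigma\,d\mu\,d\theta$ is therefore symmetric under the exchange, whereas $h_0-h_1$ is antisymmetric.

The leading part thus integrates to zero. What remains is at most $C\eta$ times (23), that is, $O(\eta^{-3/8}L)$. This is smaller than the first term of (22) by a factor $\eta^{1/8}$, which completes the proof of Result I.

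For Result II, isotropy allows constant $B_a$. Equation (12) reduces to three equations

$$
Q_a(B)\equiv\int d\nu\,J\,D\varphi^{(a)}=0,
$$

where $\varphi^{(a)}$ equals one on branch $a$ and zero on the others. Each $Q_a$ is a quadratic form with finite coefficients, and $\sum_aQ_a=0$.

Suppose $B_a=0$ and the other amplitudes are nonnegative. A triad containing branch $a$ twice has $J=0$. A triad with $a$ only as the parent contributes $\Gamma^2B_1B_2\ge0$. A triad with $a$ only as daughter 2 contributes $\Gamma^2q^{9/2}B_0B_1\ge0$, and likewise for daughter 1. Hence $Q_a\ge0$ when $B_a=0$.

It follows that $Q_a\ge-CB_a$ on the simplex $B_a\geq0$, $\sum_aB_a=1$. For small $\tau>0$, the map $B\mapsto B+\tau Q(B)$ sends the simplex into itself. Brouwer's theorem then gives a zero of $Q$.

At this zero $B_\ell>0$, since otherwise the processes $a\to a+\ell$ would make $Q_\ell>0$. The other two amplitudes are then positive too, since otherwise $a\to\ell+\ell$ would make $Q_a>0$. This proves Result II.

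The mechanism behind Result I is a two-step cycle. A fast wave of frequency $\omega$ absorbs second sound of frequency $q\omega\ll\omega$. It then decays into two second-sound waves of frequency $\omega/2$. The decay is rapid and nearly balanced, so $T_-(\omega/2)\simeq T_{+,t}(\omega)$ in every direction. This explains both the factor $2^{-5/2}$ and the near isotropy. The slower absorption sets the flux. Each cycle raises the frequency by a factor of order $1/\eta$, so the inertial range must be wider than this for Eq. (8) to be observed.

The lattice also makes the cascade visible at short wavelengths. A Bloch wave of crystal momentum $\mathbf k$ has Fourier components at $\mathbf K=\mathbf G+\mathbf k$ for each reciprocal lattice vector $\mathbf G$. Consider the density-weighted velocity that defines the compressible and incompressible kinetic energies [8,12]. A uniform displacement or phase shift carries no current. To first order in amplitude and leading order in $k$, each Fourier component of this velocity is therefore linear in $U$.

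Its squared modulus is then a form factor times $T_a\propto|\mathbf K-\mathbf G|^{-5/2}$. Integrating over the direction of $\mathbf K$, and using $\int(x^2+y^2)^{-5/4}dy\propto|x|^{-3/2}$, gives

$$
\mathcal E_{\rm kin}(K)\propto|K-G|^{-3/2} \tag{24}
$$

for $|K-G|$ in the inertial range, wherever the form factor is nonzero.

We can now compare with the $k^{-13/3}$ law. The dispersion used in Ref. [8] can be written as $v_2G(G-K)/K$, and it applies only near $K=G$. There it is linear in $G-K$, so the scaling variable is the crystal momentum and not $K$. The gapless modes also have three-wave resonances, which act before four-wave scattering and do not conserve waveaction.

Moreover, $\mathcal E\propto k^{-13/3}$ corresponds to $s=16/3$, outside the window (11). For an isotropic spectrum, $J\simeq(s+1)q\,\Gamma^2B_0B_2$ at the Cherenkov end. The collision integral therefore diverges on this spectrum whenever a Cherenkov vertex is nonzero at $q=0$. The slope simulated in Ref. [8] begins at about five times $2\pi/d$, where $d$ is the lattice constant. Our theory makes no prediction for the broad envelope of the spectrum in that range.

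In summary, resonances between different sound branches give a 2D SS with normal dispersion an exact and local $k^{-3/2}$ spectrum, in contrast to the $k^{-1}$ spectrum of a contact-interaction SF. For small superfluid fraction we proved this with the full hexagonal anisotropy, showed that the cascade is forward, and obtained its amplitudes and flux. For arbitrary superfluid fraction we proved existence with isotropic couplings. The flux is then given by Eq. (12), but we have not established its sign for all parameters. The dynamical stability of these spectra and the case of an upward-bending branch remain open.

---

[1] A. S. Bradley, T. W. Neely, X. Yu, and B. P. Anderson, arXiv:2607.22244.

[2] V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[3] S. Nazarenko, *Wave Turbulence* (Springer, 2011).

[4] V. E. Zakharov and R. Z. Sagdeev, Dokl. Akad. Nauk SSSR **192**, 297 (1970).

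[5] A. Griffin, G. Krstulovic, V. S. L'vov, and S. Nazarenko, Phys. Rev. Lett. **128**, 224501 (2022).

[6] G. Costa, S. Nazarenko, and G. Krstulovic, arXiv:2607.06062.

[7] Y. Zhu, J. Laurie, G. Krstulovic, and S. Nazarenko, arXiv:2611.33944.

[8] C.-H. Hsueh, Y.-C. Tsai, T.-L. Horng, M. Tsubota, and W. C. Wu, arXiv:1705.01886.

[9] G. A. Bougas, K. Mukherjee, and S. I. Mistakidis, arXiv:2410.14123.

[10] G. V. Kolmakov and V. L. Pokrovsky, Physica D **86**, 456 (1995); see also S. K. Nemirovskii, Usp. Fiz. Nauk **160**, 51 (1990).

[11] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); D. T. Son, Phys. Rev. Lett. **94**, 175301 (2005); C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **98**, 195301 (2007); M. Rakic, A. F. Ho, and D. K. K. Lee, arXiv:2403.13727.

[12] C. Nore, M. Abid, and M. E. Brachet, Phys. Rev. Lett. **78**, 3896 (1997).
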